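\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Dini}{C^{1,\mathrm{Dini}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the exterior Dirichlet problem for Hessian quotient equations
with nonsmooth boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which boundary values can be prescribed for the Hessian
quotient equation $\sigma_k/\sigma_l=1$ in an exterior domain, with
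quadratic behavior at infinity. Suppose that the obstacle is star-shaped
and uniformly $(k-1)$-convex, and that its boundary and the data are of
class $\Dini$. We prove that the problem is solvable if and only if the
data satisfy a one-sided condition, which we call
$(k-1)$-semiconvexity. For $2\le k\le n-1$ the Dini condition on the
data is optimal: for every other modulus of continuity, both
implications fail. The main ingredient is an extension theorem for
$k$-convex functions, obtained from an anisotropic sup-convolution and a
Riccati inequality for the elementary symmetric functions.
\end{abstract}

\section{Introduction}

Let $D\subset\R^n$ be a bounded domain, $n\ge3$, and put
$\Omega:=\R^n\setminus\ol D$ and $\Sigma:=\p D$. This paper is concerned
with the Hessian quotient equation
\begin{equation}\label{eq}
\frac{\sigma_k(\lambda(D^2u))}{\sigma_l(\lambda(D^2u))}=1,
\qquad 0\le l<k\le n,
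\end{equation}
where $\sigma_j(\lambda(D^2u))$ is the $j$-th elementary symmetric
function of the eigenvalues of $D^2u$ and $\sigma_0\equiv1$. Given a
symmetric matrix $A$, a vector $b$ and a number $c$, we look for
$u\in C^0(\ol\Omega)$ such that
\begin{equation}\label{P}
\left\{\begin{aligned}
&u\text{ is a viscosity solution of \eqref{eq} in }\Omega,
\qquad u=\varphi\text{ on }\Sigma,\\
&u(x)-\Big(\frac12x^TAx+b^Tx+c\Big)\to0\quad\text{as }|x|\to\infty.
\end{aligned}\right.
\end{equation}

For the Monge-Amp\`ere equation, $(k,l)=(n,0)$, this problem was solved
for large $c$ by Caffarelli and Li \cite{CL03}, and Li and Lu
\cite{LL18} found that there is a sharp threshold for $c$. Bao, Li and
Li \cite{BLL14} treated the Hessian equations, $l=0$. For general
quotients, D.~Li and Z.~Li \cite[Theorem 1.1]{LiLi} proved solvability
for large $c$ when $D$ is strictly convex, $\Sigma$ and $\varphi$ are of
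class $C^2$, and $A$ is positive definite with a certain exponent
$m=m_{k,l}(\lambda(A))\le n$ larger than $2$. Their remainder at
infinity is $O(|x|^{2-m})$. Other operators and right hand sides were
considered in \cite{JLL,LW,DBW}. Li and Xiao \cite{LX} constructed
smooth solutions of the Hessian equations outside smooth, star-shaped,
strictly $(k-1)$-convex domains. Recently Liao and Bao \cite{LB}
obtained classical solutions of \eqref{P} outside such domains, for
every admissible $A$ and with remainder $O(|x|^{2-n})$, assuming that
$\Sigma$ and $\varphi$ are of class $C^{4,\alpha}$. See also \cite{LeiLi}
for quotients of mixed type.

All these existence theorems ask for at least two derivatives of
$\varphi$. What is really needed is understood at the two ends of the
family. For $k=1$ the equation is linear, and every continuous $\varphi$
and every $c$ can be prescribed. For the Monge-Amp\`ere equation, Wang
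and Bao \cite{WB} showed that the problem is solvable exactly when
$\varphi$ is semiconvex with respect to the boundary. Their paper is the
closest predecessor of ours. In that case the data have quadratic
minorants at every boundary point. For $1<k<n$ the data of a solution
need not be semiconvex, and a different construction is required. We
find the right condition for all $k$ and $l$, together with the exact
range of moduli of continuity in which it decides solvability. From now
on $k\ge2$.

\medskip

We first fix the definitions. Let
$\Gamma_j:=\{\lambda\,|\,\sigma_1(\lambda)>0,\dots,\sigma_j(\lambda)>0\}$.
For a symmetric matrix or quadratic form $M$, in any dimension, we write
$\sigma_j(M)$ for $\sigma_j(\lambda(M))$ and $M\in\Gamma_j$ for
$\lambda(M)\in\Gamma_j$. Set
\[
\mathscr F:=\{M\in\Gamma_k\,|\,\sigma_k(M)\ge\sigma_l(M)\}.
\]
We call $A$ \emph{admissible} if $A\in\Gamma_k$ and
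$\sigma_k(A)=\sigma_l(A)$. A continuous function $u$ is
\emph{$k$-convex} (respectively, a \emph{subsolution} of \eqref{eq}) if
$D^2\psi(x)\in\ol\Gamma_k$ (respectively, $D^2\psi(x)\in\mathscr F$)
whenever $\psi\in C^2$ and $u-\psi$ has a local maximum at $x$. It is a
\emph{supersolution} if $D^2\psi(x)\notin\operatorname{int}\mathscr F$
whenever $u-\psi$ has a local minimum at $x$. A \emph{viscosity
solution} is both a subsolution and a supersolution.

A \emph{modulus} is a continuous, concave, nondecreasing function
$\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. The class
$C^{1,\omega}$ consists of the $C^1$ functions whose gradients have
modulus of continuity $O(\omega)$. We say that $\omega$ is \emph{Dini}
if $\int_0^1\omega(s)s^{-1}ds<\infty$, and $\Dini$ is the union of the
corresponding classes. It contains $C^{1,\alpha}$ for every $\alpha>0$.

\begin{definition}\label{def}
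Let $\Sigma\in C^1$, with unit normal $\nu$ pointing into $\Omega$. A
function $\varphi\in C^0(\Sigma)$ is \emph{$(k-1)$-semiconvex}, with
constant $K\ge0$, if
\[
D^2\psi(\xi)\big|_{T_\xi\Sigma}\in\ol\Gamma_{k-1}
\]
whenever $\psi$ is $C^2$ near $\xi\in\Sigma$ in $\R^n$, the function
$\varphi-\psi|_\Sigma$ has a local maximum at $\xi$, and
$\psi_\nu(\xi)\ge K$. The domain $D$ is \emph{uniformly $(k-1)$-convex}
if $-|x|^2$ is $(k-1)$-semiconvex on $\Sigma$.
\end{definition}

If $\Sigma\in C^2$, then
\begin{equation}\label{gauss}
D^2\psi|_{T\Sigma}=\nabla^2\psi+\psi_\nu\,\II,
\end{equation}
where $\nabla$ is the covariant derivative of $\Sigma$ and $\II$ is its
second fundamental form, positive for a ball. Uniform $(k-1)$-convexity
then means $\II\in\Gamma_{k-1}$ on $\Sigma$. On such a boundary,
$(k-1)$-semiconvexity is the viscosity form of
\[
\nabla^2\varphi+K\,\II\in\ol\Gamma_{k-1}.
\]
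For $k=2$ this only says that $\Delta_\Sigma\varphi$ is bounded below.
Our assumption on the domain is the following.
\begin{enumerate}
\item[(D)] $\Sigma$ is of class $\Dini$, $D$ is uniformly
$(k-1)$-convex, and $(x-x_0)\cdot\nu(x)>0$ on $\Sigma$ for some
$x_0\in D$.
\end{enumerate}

Here is the main result.

\begin{theorem}\label{thm.main}
Let $n\ge3$, $0\le l<k\le n$ and $k\ge2$. Let $D$ satisfy \textup{(D)},
let $\varphi\in\Dini(\Sigma)$, let $A$ be admissible and let
$b\in\R^n$. Then \eqref{P} has a solution for some $c$ if and only if
$\varphi$ is $(k-1)$-semiconvex. In this case:
\begin{enumerate}[\quad(i)]
\item there is $c_*\in\R$ such that \eqref{P} has a solution exactly
when $c\ge c_*$;
\item the solution is unique, belongs to $C^\infty(\Omega)$, and
satisfies
\[
u(x)=\frac12x^TAx+b^Tx+c+O(|x|^{2-n})\quad(|x|\to\infty).
\]
\end{enumerate}
\end{theorem}

One would like the same criterion to hold for all continuous data. For
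$k<n$ this is false, and Theorem \ref{thm.main} covers every modulus for
which either implication is true.

\begin{theorem}\label{thm.sharp}
Let $2\le k\le n-1$, let $D$ satisfy \textup{(D)} with $\Sigma\in C^2$
(a ball, for instance), and let $\omega$ be any modulus that is not
Dini.
\begin{enumerate}[\quad(1)]
\item There is a $(k-1)$-semiconvex $\varphi\in C^{1,\omega}(\Sigma)$
for which \eqref{P} has no solution, whatever $l$, $A$, $b$ and $c$ are.
\item There is a $\varphi\in C^{1,\omega}(\Sigma)$ that is not
$(k-1)$-semiconvex, for which \eqref{P} is solvable for every $l<k$,
every admissible $A$, every $b$ and all large $c$.
\end{enumerate}
\end{theorem}

For merely continuous data there is still a criterion, although it is no
longer a pointwise inequality. Let $d$ be the distance to $\ol D$ and
$\Omega_r:=\{0<d<r\}$. We call $\varphi\in C^0(\Sigma)$ a
\emph{$k$-trace} if, for some $r>0$, it has a continuous extension to
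$\ol{\Omega_r}$ that is $k$-convex in $\Omega_r$.

\begin{theorem}\label{thm.trace}
Let $n,k,l,D,A,b$ be as in Theorem \ref{thm.main} and let
$\varphi\in C^0(\Sigma)$. Then \eqref{P} has a solution for some $c$ if
and only if $\varphi$ is a $k$-trace, and in this case \textup{(i)} and
\textup{(ii)} hold. In particular, the class of attainable data does not
depend on $l$, $A$ or $b$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(1)]
\item A $C^2$ domain with positive principal curvatures satisfies (D),
and every $C^2$ function on its boundary is $(k-1)$-semiconvex. Our
proof bounds $c_*$ from above in terms of $n,k,l,D,A,b,K$, a Dini
modulus $\omega$ and $\|\varphi\|_{C^{1,\omega}}$. Hence Theorem
\ref{thm.main} contains the nonlinear cases of
\cite[Theorem 1.1]{LiLi}.
\item The range of $A$ and the rate in (ii) are known for smooth data
and large $c$ \cite{LB}, and (i) is modeled on \cite{LL18,WB}. The main
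new points are the criterion on $\varphi$ and its optimality.
\item On a sphere, the datum $-|x-\xi|^{1+\alpha}$, with $\xi\in\Sigma$
and $0<\alpha<1$, admits no solution. On the other hand, for $k<n$ there
are attainable $C^{1,1/4}$ data whose Hessians are not bounded below;
see Remark \ref{rmk.ex}.
\item For $k=n$, Theorem \ref{thm.trace} shows that every quotient
$\sigma_n/\sigma_l$ has the same attainable data as the Monge-Amp\`ere
equation studied in \cite{WB}.
\item Uniform $(k-1)$-convexity cannot be dropped; see Remark
\ref{rmk.dom}. We do not claim that the Dini condition on $\Sigma$
itself is optimal.
\end{enumerate}
\end{remark}

Section \ref{sec.pre} contains the notation, an algebraic lemma and the
known results that we use. In Section \ref{sec.main} we extend
$(k-1)$-semiconvex data to $k$-convex functions, build subsolutions from
them, and prove Theorems \ref{thm.trace} and \ref{thm.main}. Theorem
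\ref{thm.sharp} is proved in Section \ref{sec.sharp}.

\section{Preliminary}\label{sec.pre}

\subsection{Notation}

We write $x=(x',x_n)$ and $Q(x):=\frac12x^TAx+b^Tx$. The letter $C$
denotes constants that may change from line to line. For a modulus
$\omega$, the quotient $\omega(s)/s$ is nonincreasing.

\emph{Coordinates at $\xi\in\Sigma$} are orthonormal coordinates in
which $\xi=0$ and $\nu(\xi)=e_n$. In a ball $B_{r_0}$, with $r_0$
independent of $\xi$, we then have
\[
\Omega=\{t>0\},\qquad t(x):=x_n+h(x'),\qquad h(0)=0,\quad Dh(0)=0.
\]
Adding an affine function to $\varphi$ only changes the constant in
Definition \ref{def}. Hence (D) is invariant under rigid motions.

The operator $F:=(\sigma_k/\sigma_l)^{1/(k-l)}$ is concave and
homogeneous of degree one in $\Gamma_k$, satisfies $DF>0$ there, and
tends to zero at $\p\Gamma_k$ \cite{CNS,Tru95}. Thus $\mathscr F$ is
closed and convex, and $\mathscr F+\ol\Gamma_k\subset\mathscr F$.

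\subsection{Properties of $\Gamma_k$ under restriction to a hyperplane}

It is classical that $M\in\ol\Gamma_k$ implies $D\sigma_k(M)\ge0$ and
$M|_{e^\perp}\in\ol\Gamma_{k-1}$ for each unit vector $e$. For a block
matrix with scalar corner $z$,
\begin{equation}\label{block}
\sigma_j\begin{pmatrix}S&v\\v^T&z\end{pmatrix}
=\sigma_j(S)+z\,\sigma_{j-1}(S)-v^TD\sigma_{j-1}(S)\,v .
\end{equation}
Suppose $M|_{e^\perp}\in\Gamma_{k-1}$. By \eqref{block},
$M+\theta\,e\otimes e\in\Gamma_k$ for large $\theta$, and this persists
as long as $\sigma_k$ stays positive. Hence
\begin{equation}\label{thr}
M+\theta\,e\otimes e\in\ol\Gamma_k
\iff\theta\ge-\frac{\sigma_k(M)}{\sigma_{k-1}(M|_{e^\perp})}.
\end{equation}

\begin{lemma}\label{lem.newton}
Let $N\in\ol\Gamma_k$ be an $n\times n$ matrix with $\sigma_k(N)=0$, and
let $T:=D\sigma_k(N)$. Then $TN^2\le\frac{n-k}{n}\tr(TN^2)\,I$.
\end{lemma}

\begin{proof}
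Take $N=\operatorname{diag}(\lambda)$ and fix $i$. Let $s_j$ be the
$j$-th elementary symmetric function of the $n-1$ eigenvalues other than
$\lambda_i$. Then $T_{ii}=s_{k-1}$ and $s_k+\lambda_is_{k-1}=0$. If
$s_{k-1}=0$ or $k=n$, then $T_{ii}\lambda_i^2=0$ and there is nothing to
prove. Otherwise we use the identity
$\tr(TN^2)=\sigma_1\sigma_k-(k+1)\sigma_{k+1}$ and Newton's inequality
$s_{k-1}s_{k+1}\le\frac{k(n-1-k)}{(k+1)(n-k)}s_k^2$ to get
\[
\tr(TN^2)=(k+1)\frac{s_k^2-s_{k-1}s_{k+1}}{s_{k-1}}
\ge\frac{n}{n-k}\,\frac{s_k^2}{s_{k-1}}
=\frac n{n-k}T_{ii}\lambda_i^2.\qedhere
\]
\end{proof}

The right hand side of \eqref{thr} may be arbitrarily large. The next
lemma shows that the flow $\dot M=M^2$ brings it below a universal
bound. A related inequality for $\sigma_k/\sigma_{k-1}$ is used by
Huisken and Sinestrari \cite{HS} for the mean curvature flow.

\begin{lemma}\label{lem.ric}
Let $\beta>0$, $M>-\beta I$ and $P:=\beta M(M+\beta I)^{-1}$. If
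$P|_{e^\perp}\in\ol\Gamma_{k-1}$ for a unit vector $e$, then
$M+\frac nk\beta\,e\otimes e\in\ol\Gamma_k$.
\end{lemma}

\begin{proof}
We have $P<\beta I$ and $M=P(I-P/\beta)^{-1}$. Replacing $P$ by
$P+\ve I$, we may assume $P|_{e^\perp}\in\Gamma_{k-1}$. For
$0\le s\le1/\beta$ put $M_s:=P(I-sP)^{-1}$. Then
$\frac d{ds}M_s=M_s^2\ge0$, so $M_s|_{e^\perp}\in\Gamma_{k-1}$. Define
\[
q(s):=-\frac{\sigma_k(M_s)}{\sigma_{k-1}(M_s|_{e^\perp})},\qquad
N:=M_s+q\,e\otimes e,\qquad T:=D\sigma_k(N).
\]
By \eqref{block} and \eqref{thr}, $N\in\ol\Gamma_k$, $\sigma_k(N)=0$ and
$Te\cdot e=\sigma_{k-1}(M_s|_{e^\perp})>0$. Differentiating
$\sigma_k(N)=0$ gives
\[
-q'\,Te\cdot e=\tr(TM_s^2)=\tr(TN^2)-2q\,TNe\cdot e+q^2\,Te\cdot e.
\]
The Cauchy-Schwarz inequality and Lemma \ref{lem.newton} yield
\[
(TNe\cdot e)^2\le(TN^2e\cdot e)(Te\cdot e)
\le\frac{n-k}n\tr(TN^2)\,Te\cdot e .
\]
Thus $2|q\,TNe\cdot e|\le\tr(TN^2)+\frac{n-k}nq^2\,Te\cdot e$, and so
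$q'\le-\frac knq^2$. If $q(1/\beta)>0$, then $q>0$ and $(1/q)'\ge k/n$ on
the whole interval. In any case $q(1/\beta)\le n\beta/k$, and
\eqref{thr} finishes the proof.
\end{proof}

\subsection{Some preliminary lemmas}

The classes of $k$-convex functions and of subsolutions are closed under
locally uniform limits, and under suprema that are continuous. Since
$\ol\Gamma_k$ and $\mathscr F$ are convex, both classes are described by
families of linear inequalities with constant coefficients. They are
therefore closed under mollification, and sums of $k$-convex functions
are $k$-convex; see \cite{TW}. All these functions are subharmonic.

\begin{lemma}[Comparison and Perron's method \cite{CIL,HL09}]
\label{lem.perron}
Let $\ul u$ be a subsolution and $\ol u$ a supersolution of \eqref{eq}
in a domain $G$, both continuous on $\ol G$. If $\ul u\le\ol u$ on
$\p G$, and $\limsup_{|x|\to\infty}(\ul u-\ol u)\le0$ when $G$ is
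unbounded, then $\ul u\le\ol u$ in $G$. If moreover $\ul u=\ol u$ on
$\p G$ and $\ul u-\ol u\to0$ at infinity, there is a viscosity solution
$u\in C^0(\ol G)$ with $\ul u\le u\le\ol u$.
\end{lemma}

\begin{lemma}\label{lem.harm}
Let $U\in C^0(\ol G)$ be harmonic in a bounded domain $G$.
\begin{enumerate}[\quad(1)]
\item \textup{(\cite{Wid})} If $\p G$ and $U|_{\p G}$ are of class
$\Dini$, then $DU$ is bounded.
\item \textup{(\cite{GH,GT})} If $\p G\in C^2$, $i\in\{0,1\}$ and
$0<\alpha<1$, then
$\|U\|_{C^{i,\alpha}(\ol G)}\le C\|U\|_{C^{i,\alpha}(\p G)}$.
\end{enumerate}
\end{lemma}

The following results are needed only for the interior smoothness. Here
a classical solution is a smooth solution with Hessian in $\Gamma_k$.

\begin{lemma}\label{lem.known}
\begin{enumerate}[(1)]
\item \textup{(Guan \cite[Theorem 1.1]{Guan})} If $G$ is a smooth
bounded domain and $\ul u\in C^\infty(\ol G)$ has
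$D^2\ul u\in\mathscr F$, then \eqref{eq} has a classical solution in
$C^\infty(\ol G)$ equal to $\ul u$ on $\p G$.
\item \textup{(Chen \cite{Chen})} A classical solution $u$ in $B_r$
satisfies $|Du(0)|\le C r^{-1}\operatorname{osc}_{B_r}u$.
\item \textup{(Savin \cite{Sav})} For admissible $A$ there are
$\ve_0,C>0$ such that any classical solution with
$|u-Q-c|\le\ve_0r^2$ in $B_r(x)$ satisfies $|D^2u(x)|\le C$.
\end{enumerate}
\end{lemma}

\section{Proof of the main theorem}\label{sec.main}

\subsection{Construction of the subsolutions}

The key lemma is the following extension result. It uses no convexity of
$D$. For extension results concerning $C^2$ functions, see Harvey and
Lawson \cite[Appendix C]{HL14}.

\begin{lemma}\label{lem.ext}
Let $\Sigma$ and $\varphi$ be of class $\Dini$, let $\varphi$ be
$(k-1)$-semiconvex with constant $K$, and put
$p(\xi):=\nabla\varphi(\xi)+(K+1)\nu(\xi)$. Then there are $r>0$ and
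$w\in C^0(\ol{\Omega_r})$, locally Lipschitz in $\Omega_r$, such that
\begin{enumerate}[\quad(1)]
\item $w=\varphi$ on $\Sigma$, and $w+2|x|^2$ is $k$-convex in
$\Omega_r$;
\item $\|Dw-p(\xi)\|_{L^\infty(\Omega\cap B_\delta(\xi))}\to0$ as
$\delta\to0$, uniformly in $\xi\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first two steps we construct a barrier at one point
$\xi\in\Sigma$. In the third we patch the barriers together.

\medskip
\emph{Step 1.}\quad
Take coordinates at $\xi$, and write $p=p(\xi)$,
\[
Y(y):=(y,-h(y)),\qquad f(y):=\varphi(Y(y))-p\cdot Y(y).
\]
Since $Df(0)=0$, there is a Dini modulus $\omega$, independent of $\xi$,
with
\[
|Df(y)|+|Dh(y)|\le\omega(|y|)\quad\text{for }|y|\le r_0 .
\]
Fix $0\le\chi\in C_c^\infty(1,2)$ with integral one, and let
\[
a(s):=\frac4{s^2}\int\omega(3\sqrt\theta)\,\chi(\theta/s)\,d\theta,
\qquad s>0 .
\]
This function is smooth, and for an absolute constant $C_0$,
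\begin{equation}\label{a}
4\omega(3\sqrt s)\le sa(s)\le8\omega(3\sqrt s),\qquad
s|a'|+s^2|a''|\le C_0a .
\end{equation}
The Dini condition says precisely that $a$ is integrable near $0$. We
can therefore define $g$ by
\[
g''=(24n+C_0+4C_0^2)\,a,\qquad g(0)=g'(0)=0 .
\]
For $x,Y\in\R^n$ write $z:=x-Y$ and $s:=z_n+|x|^2$. Where $s>0$, put
\[
\mathcal G(x,Y):=p\cdot z+g(s)-a(s)|z'|^2 .
\]
For $x\in\Omega\cap B_{r_1}$ let $\tau=\tau(x):=t(x)+|x|^2$ and
\begin{equation}\label{v}
v(x):=\max_{|y-x'|\le\tau}\big\{\varphi(Y(y))+\mathcal G(x,Y(y))\big\}.
\end{equation}
Here $r_1$ is small and independent of $\xi$. Below, $o(1)$ denotes
quantities that tend to zero as $x\to0$, uniformly in $\xi$.

For the points $y$ in \eqref{v} we have $|y|\le2\sqrt\tau$, and so
\[
s=\tau+h(y)-h(x')\in[\tau/2,3\tau/2]
\]
if $r_1$ is small. We may also assume $g'\le1$ on this interval. The
expression in braces equals $p\cdot x+f(y)+g(s)-a(s)|z'|^2$. By
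\eqref{a}, it exceeds its value at $y=x'$ by at most
\[
\omega(2\sqrt\tau)|z'|-a(s)|z'|^2\le a(s)|z'|\,\big(s/4-|z'|\big).
\]
Hence every maximizer satisfies $|z'|\le s/4\le3\tau/8$, and
\begin{equation}\label{vbd}
0\le v(x)-\varphi(Y(x'))-(K+1)t(x)
\le g(\tau)+\tau\omega(2\sqrt\tau)=o(1)\tau .
\end{equation}
It follows that, for $x$ near a given point $x_0$, the maximum in
\eqref{v} may be taken over the fixed ball $|y-x_0'|\le\tau(x_0)/2$.
Moreover, for all $y$ in \eqref{v},
\begin{equation}\label{DG}
|D_x\mathcal G-p|+|D_Y\mathcal G+p|\le C\big(g'(s)+sa(s)\big)=o(1).
\end{equation}
Thus $v$ is locally Lipschitz and $Dv=p+o(1)$ almost everywhere.

\medskip
\emph{Step 2.}\quad
We show that $v+\frac12|x|^2$ is $k$-convex in $\Omega\cap B_{r_1}$. Let
$\psi\in C^2$ touch $v$ from above at $x_0$. Let $Y_0\in\Sigma$ be a
maximizer for $x_0$, and put $e:=\nu(Y_0)=e_n+o(1)$. By Step 1,
\begin{equation}\label{touch}
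\varphi(Y)\le\psi(x)-\mathcal G(x,Y)
\end{equation}
for $(x,Y)\in\R^n\times\Sigma$ near $(x_0,Y_0)$, with equality at that
point.

Differentiate $\mathcal G$ twice at $(x_0,Y_0)$ along a straight line
with direction $(\dot x,\dot Y)\in\R^{2n}$. Then $\dot z=\dot x-\dot Y$,
$\dot s=\dot z_n+2x_0\cdot\dot x$ and $\ddot s=2|\dot x|^2$. Using
\eqref{a} and $|z'|\le s$, we find
\begin{align*}
\ddot{\mathcal G}
&=(g''-a''|z'|^2)\dot s^2+(g'-a'|z'|^2)\ddot s
-4a'\dot s\,z'\cdot\dot z'-2a|\dot z'|^2\\
&\ge24na\,\dot s^2-3a|\dot z|^2-o(1)|\dot x|^2 .
\end{align*}
We also have
\[
(e\cdot\dot z)^2\le3\dot s^2+3|e-e_n|^2|\dot z|^2+12|x_0|^2|\dot x|^2,
\qquad a|x_0|^2\le2sa=o(1).
\]
Therefore, for $r_1$ small and $\beta:=8a(s)$,
\begin{equation}\label{D2G}
\ddot{\mathcal G}\ge n\beta(e\cdot\dot z)^2-\frac\beta2|\dot z|^2
-|\dot x|^2 .
\end{equation}

Set $M:=D^2\psi(x_0)+I-n\beta\,e\otimes e$. Taking $Y=Y_0$ in
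\eqref{touch} and $\dot Y=0$ in \eqref{D2G} gives $M\ge-\frac\beta2I$.
So we may define $L:=\beta(M+\beta I)^{-1}$ and, for $Y\in\R^n$ near
$Y_0$,
\[
x(Y):=x_0+L(Y-Y_0),\qquad
\Psi(Y):=\psi(x(Y))-\mathcal G(x(Y),Y).
\]
By \eqref{touch}, $\Psi$ touches $\varphi$ from above on $\Sigma$ at
$Y_0$. Since $D\psi(x_0)=D_x\mathcal G$, \eqref{DG} gives
$D\Psi(Y_0)=-D_Y\mathcal G=p+o(1)$. Hence $\Psi_\nu(Y_0)\ge K$ for $r_1$
small, and Definition \ref{def} yields
\[
D^2\Psi(Y_0)|_{e^\perp}\in\ol\Gamma_{k-1}.
\]
For $\zeta\perp e$, apply \eqref{D2G} with $\dot Y=\zeta$ and
$\dot x=L\zeta$. Then $e\cdot\dot z=e\cdot\dot x$, and so
\[
\zeta^TD^2\Psi(Y_0)\zeta\le\zeta^T\big(LML+\beta(L-I)^2\big)\zeta
=\zeta^TP\zeta,\qquad P:=\beta M(M+\beta I)^{-1}.
\]
Thus $P|_{e^\perp}\in\ol\Gamma_{k-1}$. Lemma \ref{lem.ric} now gives
$D^2\psi(x_0)+I=M+n\beta\,e\otimes e\in\ol\Gamma_k$, as required.

\medskip
\emph{Step 3.}\quad
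Return to the original coordinates, write $v_\xi$ for the function $v$,
and put $w_\xi:=v_\xi-|x-\xi|^2$ in $\Omega\cap B_{r_1}(\xi)$. Let
$\tilde\varphi$ be a Lipschitz extension of $\varphi$ to $\R^n$. Since
$t\le2d$, \eqref{vbd} implies
\[
\tilde\varphi-Cd-\tfrac32|x-\xi|^2\le w_\xi
\le\tilde\varphi+Cd-\tfrac12|x-\xi|^2 .
\]
Define $w(x):=\sup\{w_\xi(x)\,|\,\xi\in\Sigma,\ |x-\xi|<r_1\}$. Taking
for $\xi$ a nearest point to $x$, we see that $|w-\tilde\varphi|\le Cd$,
and that only points with $|x-\xi|\le C_1\sqrt{d(x)}$ matter in the
supremum. Choose $r$ with $C_1\sqrt r<r_1/4$. Near any $x_0$ with
$0<d(x_0)\le r$, the function $w$ is the supremum of the fixed,
uniformly Lipschitz family
$\{w_\xi\,|\,|\xi-x_0|\le2C_1\sqrt{d(x_0)}\}$. Now (1) follows from
Step 2. Assertion (2) follows from $Dw_\xi=p(\xi)+o(1)$ and the uniform
continuity of $p$.
\end{proof}

\begin{lemma}\label{lem.rho}
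If \textup{(D)} holds, there is $\rho\in C^0(\ol\Omega)$ with the
following properties.
\begin{enumerate}[\quad(1)]
\item $\rho=0$ on $\Sigma$, $\rho$ is positive and $k$-convex in
$\Omega$, and $\rho=O(|x|)$ at infinity.
\item For some $r>0$, $\rho-|x|^2$ is $k$-convex and locally Lipschitz
in $\Omega_r$.
\item For each $\xi\in\Sigma$ there is $\mu>0$ with
$\|D\rho-\mu\nu(\xi)\|_{L^\infty(\Omega\cap B_\delta(\xi))}\to0$ as
$\delta\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $x\cdot\nu>0$ on $\Sigma$. Apply Lemma \ref{lem.ext} to
$\varphi=-3|x|^2$ and put $\rho_0:=w+3|x|^2$. Then $\rho_0$ vanishes on
$\Sigma$ and satisfies (2). It satisfies (3) uniformly in $\xi$, with
$\mu=K+1+6\,\xi\cdot\nu\ge1$. So, after decreasing $r$, it increases
along the segments joining points of $\Omega_r$ to their nearest
boundary points, and is positive in $\Omega_r$.

Choose $\lambda>1$ such that the domains $D_j:=\lambda^jD$ satisfy
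$\ol{D_2}\setminus\ol D\subset\Omega_r$. Choose $C$ with
$C\min_{\p D_1}\rho_0>\max_{\p D_2}\rho_0$, and define
$\rho_j(x):=C^j\rho_0(\lambda^{-j}x)$ on $\ol{D_{j+2}}\setminus D_j$.
Then $\rho_{j+1}<\rho_j$ on $\p D_{j+1}$ and $\rho_{j+1}>\rho_j$ on
$\p D_{j+2}$. Let $\hat\rho(x)$ be the largest of the values $\rho_j(x)$
that are defined. This function is continuous, positive and $k$-convex
in $\Omega$, and equals $\rho_0$ near $\Sigma$.

Finally let $\ol D\subset B_R$ and take $C'$ with
$C'R>\max_{\p B_{2R}}\hat\rho$. Put $\rho:=\max\{\hat\rho,C'(|x|-R)\}$
in $B_{2R}\setminus D$, and $\rho:=C'(|x|-R)$ outside $B_{2R}$.
\end{proof}

Let $\mathcal Lv:=\tr(DF(A)D^2v)$. By the concavity of $F$,
\begin{equation}\label{half}
\mathscr F\subset\{M\,|\,\tr(DF(A)(M-A))\ge0\}.
\end{equation}
So $\mathcal L(u-Q)\ge0$ for each subsolution $u$, and
$\mathcal Lv\ge0$ for each $k$-convex $v$. Near infinity we work with
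$\mathcal L$ as in \cite{LB}, and we rescale the barrier as in
\cite{LeiLi}.

\begin{lemma}\label{lem.sub}
Let \textup{(D)} hold and let $\varphi$ be a $k$-trace. For all large
$c$ there is a subsolution $\ul u\in C^0(\ol\Omega)$ with
$\ul u=\varphi$ on $\Sigma$ and $\ul u=Q+c+O(|x|^{2-n})$.
\end{lemma}

\begin{proof}
Let $w$ be a $k$-convex extension of $\varphi$ to $\ol{\Omega_r}$, with
$r$ small. By Lemma \ref{lem.rho}, $W_1:=w-Q+|A|\rho$ is $k$-convex in
$\Omega_r$. Choose $C_1$ and then $C_2>0$ so that $C_2\rho-C_1$ is less
than $W_1$ on $\Sigma$ and greater than $W_1$ on $\{d=r\}$. Put
$W:=\max\{W_1,C_2\rho-C_1\}$ in $\ol{\Omega_r}$, and $W:=C_2\rho-C_1$
elsewhere. Then $W$ is $k$-convex in $\Omega$, equals $\varphi-Q$ on
$\Sigma$, and is $O(|x|)$.

Next let $|x|_*:=(x^TDF(A)^{-1}x)^{1/2}$ and
$V_0:=|x|_*^{1-n}-|x|_*^{2-n}$. By Taylor's formula,
\[
F(A+D^2V_0)=1+(n-1)|x|_*^{-n-1}+O(|x|^{-2n}).
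\]
So there is $R_0$ such that, for $|x|_*\ge R_0$, the function $Q+V_0$ is
a subsolution and $V_0$ is negative and strictly increasing in $|x|_*$.
Choose $\ve,c_0>0$ so that $\ve|x|^2-c_0$ is greater than $V_0$ on
$\{|x|_*=R_0\}$ and less than $V_0$ on $\{|x|_*=2R_0\}$. Let $V$ equal
$\ve|x|^2-c_0$ inside the first ellipsoid, $V_0$ outside the second, and
their maximum in between. Then $Q+s^2V(x/s)$ is a subsolution in $\R^n$
for every $s>0$.

Choose $C_3$ so that $\ve|x|^2-C_3<W$ on $\Sigma$. Then choose a ball
$B_R\supset\ol D$ with $\ve|x|^2-C_3>W$ on $\p B_R$. For large $c$, let
$s:=((c+C_3)/c_0)^{1/2}$ and $V_c:=c+s^2V(x/s)$. We have
$V_c=\ve|x|^2-C_3$ on $\ol{B_R}$. The required function is
\[
\ul u:=Q+\max\{W,V_c\}\ \text{ in }B_R\setminus D,\qquad
\ul u:=Q+V_c\ \text{ outside }B_R.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{thm.trace} and \ref{thm.main}}

We first prove a one-sided version of the restriction theorem of Harvey
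and Lawson \cite{HL14}.

\begin{lemma}\label{lem.res}
Let \textup{(D)} hold. Suppose that, near $\xi\in\Sigma$, the function
$u$ is continuous in $\ol\Omega$ and $k$-convex in $\Omega$. If
$\psi\in C^2$ and $u-\psi$ has a local maximum at $\xi$ relative to
$\ol\Omega$, then $D^2\psi(\xi)|_{T_\xi\Sigma}\in\ol\Gamma_{k-1}$.
\end{lemma}

\begin{proof}
Adding $|x-\xi|^4$ to $\psi$, we make the maximum strict in a fixed
closed ball about $\xi$. Let $\delta$ be small. For small $\ve>0$, the
maximum points of $u-\psi+\ve\log\rho$ in that ball form a nonempty
compact subset of $\Omega\cap B_\delta(\xi)$. Hence, for a sufficiently
fine mollification $\tilde\rho$ of $\rho$, the function
$u-\psi+\ve\log\tilde\rho$ has a local maximum at some
$x_\delta\in\Omega\cap B_\delta(\xi)$. At this point
\[
D^2\psi-\frac\ve{\tilde\rho}D^2\tilde\rho
+\frac\ve{\tilde\rho^2}D\tilde\rho\otimes D\tilde\rho\in\ol\Gamma_k .
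\]
Add $\ve D^2\tilde\rho/\tilde\rho\in\ol\Gamma_k$ and restrict to
$D\tilde\rho(x_\delta)^\perp$. This shows that the restriction of
$D^2\psi(x_\delta)$ to that hyperplane lies in $\ol\Gamma_{k-1}$. Now
let $\delta\to0$ and use Lemma \ref{lem.rho}(3).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm.trace}}]
A solution is $k$-convex, so its boundary values form a $k$-trace.
Conversely, let $\varphi$ be a $k$-trace. Uniqueness follows from Lemma
\ref{lem.perron}. The rest is proved in three steps.

\medskip
\emph{Step 1.}\quad
For any $c$, the linear problem
\[
\mathcal LH_c=0\text{ in }\Omega,\qquad H_c=\varphi-Q\text{ on }\Sigma,
\qquad H_c=c+O(|x|^{2-n})
\]
has a solution continuous on $\ol\Omega$. By \eqref{half}, $Q+H_c$ is a
supersolution. Lemmas \ref{lem.sub} and \ref{lem.perron} thus give, for
all large $c$, a solution $u_c$ with remainder $O(|x|^{2-n})$.

Suppose that $u_{c'}$ exists and $c\ge c'$. For a large $c''>c$, the
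function $\max\{u_{c'},u_{c''}-(c''-c)\}$ is a subsolution with boundary
values $\varphi$ and asymptotic constant $c$. Hence $u_c$ exists, and
\[
u_{c''}-(c''-c)\le u_c\le Q+H_c .
\]
So every solution has remainder $O(|x|^{2-n})$. By comparison,
$0\le u_c-u_{c'}\le c-c'$. Uniform limits of solutions are solutions, so
the set of solvable $c$ is closed.

\medskip
\emph{Step 2.}\quad
To finish the proof of (i), we bound this set from below. Let
$m:=\max_\Sigma(\varphi-Q)$ be attained at $\xi$, and suppose that $u_c$
exists with $c<m$. Let $\mathcal LH=0$ in $\Omega$, with $H=0$ on
$\Sigma$ and $H\to1$ at infinity. The maximum principle gives
$u_c-Q\le m-(m-c)H$ in $\Omega$. It also gives $H\ge\theta\rho$ in
$\Omega_r$, for some $\theta>0$ independent of $c$. Therefore
\[
u_c+(m-c)\theta(\rho-|x|^2)\le Q+m-(m-c)\theta|x|^2
\quad\text{in }\ol{\Omega_r},
\]
with equality at $\xi$. The left hand side is $k$-convex. By Lemma
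\ref{lem.res}, $A-2(m-c)\theta I$ has nonnegative trace on
$T_\xi\Sigma$. Hence $c\ge m-|A|/(2\theta)$.

\medskip
\emph{Step 3.}\quad
We show that $u_c$ is smooth near any $x_0\in\Omega$. The computation is
of the Pogorelov type used by Chou and Wang \cite{CW}, with a cutoff
made from $\rho$.

Take $R>|x_0|$ so large that $\ol D\subset B_{R/4}$ and
$|u_c-Q-c|\le\ve_0R^2/8$ for $|x|\ge R/2$. Put $\delta:=\rho(x_0)/4$ and
$E:=\ol{B_R}\cap\{\rho\ge\delta\}$. Let $\eta:=\tilde\rho-2\delta$,
where $\tilde\rho$ is a mollification with $|\tilde\rho-\rho|<\delta$ on
$E$. Then $\eta$ is smooth and $k$-convex, $\eta(x_0)>0$, and $\eta<0$
on $E\cap\{\rho=\delta\}$.

Choose a smooth domain $G\Subset\Omega$ containing $E$ and
$\{R/2\le|x|\le2R\}$. Apply Lemma \ref{lem.known}(1) to the
mollifications of $u_c$. We obtain classical solutions in $G$, which
converge uniformly to $u_c$ by comparison. Let $u$ be one of them, close
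to $u_c$. By Lemma \ref{lem.known}(2) and (3), $|Du|\le C$ on $E$ and
$|D^2u|\le C$ on $\p B_R$, uniformly in the approximation. Fix
$\alpha>0$ with $\alpha|Du|^2\le1/4$ on $E$, and maximize
\[
\log u_{ee}+4\log\eta+\frac\alpha2|Du|^2
\]
over $E\cap\{\eta>0\}$ and unit vectors $e$ with $u_{ee}>0$. If the
maximum is on $\p B_R$, it is bounded. Otherwise, rotate the coordinates
so that at the maximum point $D^2u=\operatorname{diag}(\lambda)$,
$e=e_1$ and $\lambda_1=\max\lambda_i$. Put $F_i:=\p F/\p\lambda_i$ and
$X_i:=u_{11i}/\lambda_1$. Since $\sum_iF_i\eta_{ii}\ge0$ and
$\sum_iF_iu_{iij}=0$, we have
\begin{gather}
X_i+4\eta_i/\eta+\alpha u_i\lambda_i=0,\label{first}\\
0\ge\sum_iF_i\Big(\frac{u_{11ii}}{\lambda_1}-X_i^2
-4\frac{\eta_i^2}{\eta^2}+\alpha\lambda_i^2\Big).\label{second}
\end{gather}
Let $J:=\{i\,|\,F_i\ge8F_1,\ \lambda_i\ge-\lambda_1/6\}$. Differentiate
the equation twice, and use concavity and the formula for the second
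derivative of a function of the eigenvalues. This gives
\[
\sum_iF_i\frac{u_{11ii}}{\lambda_1}
\ge2\sum_{i\in J}\frac{F_i-F_1}{\lambda_1-\lambda_i}\lambda_1X_i^2
\ge\frac32\sum_{i\in J}F_iX_i^2 .
\]
By \eqref{first}, $X_i^2+4\eta_i^2/\eta^2$ is bounded both by
$\frac32X_i^2+\frac\alpha2\lambda_i^2$ and by
$36\eta_i^2/\eta^2+\frac\alpha2\lambda_i^2$. Use the first bound for
$i\in J$ and the second for $i\notin J$. Then \eqref{second} yields
\[
\frac\alpha2\sum_iF_i\lambda_i^2\le\frac C{\eta^2}\sum_{i\notin J}F_i .
\]
For $i\notin J$ we have $F_i\lambda_1^2\le36\sum_jF_j\lambda_j^2$. Hence
$\eta\lambda_1\le C$, and the maximum is again bounded.

As $\Delta u>0$, we get a uniform bound for $|D^2u|$ near $x_0$. So
$D^2u$ stays in a compact subset of $\Gamma_k$ there. The Evans-Krylov
and Schauder estimates \cite{GT} bound all higher derivatives, and $u_c$
is smooth near $x_0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm.main}}]
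Let $\varphi$ be $(k-1)$-semiconvex. With $w$ and $\rho$ from Lemmas
\ref{lem.ext} and \ref{lem.rho}, the function
\[
w+2\rho=(w+2|x|^2)+2(\rho-|x|^2)
\]
is a $k$-convex extension of $\varphi$ near $\Sigma$. Thus Theorem
\ref{thm.trace} applies. The width of the collar and the size of this
extension depend only on $D$, $K$, a Dini modulus $\omega$ and
$\|\varphi\|_{C^{1,\omega}}$. Through Lemma \ref{lem.sub}, this gives
the upper bound for $c_*$ mentioned in the introduction.

Conversely, let $u$ solve \eqref{P} and let $\ol D\subset B_R$. Let $U$
be harmonic in $B_R\setminus\ol D$, equal to $\varphi$ on $\Sigma$ and
to $\max_{\p B_R}u$ on $\p B_R$. Then $u\le U$, and $K:=1+\sup|DU|$ is
finite by Lemma \ref{lem.harm}(1). Suppose that $\psi$ touches $\varphi$
from above on $\Sigma$ at $\xi$, with $\psi_\nu(\xi)\ge K$. Near $\xi$,
the function $\psi-U$ is nonnegative on $\Sigma$ and increasing in the
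direction $\nu(\xi)$. So $u\le U\le\psi$ in $\ol\Omega$ near $\xi$, with
equality at $\xi$. Lemma \ref{lem.res} shows that $\varphi$ is
$(k-1)$-semiconvex.
\end{proof}

\begin{remark}\label{rmk.dom}
If $D$ is any bounded convex $\Dini$ domain, the proof of Lemma
\ref{lem.res} works with $d$ in place of $\rho$. The last argument then
shows that solvability for the single datum $\varphi=-|x|^2$ forces $D$
to be uniformly $(k-1)$-convex.
\end{remark}

\section{Optimality of the Dini condition}\label{sec.sharp}

In this section the hypotheses of Theorem \ref{thm.sharp} are in force.
In particular $\II\in\Gamma_{k-1}$ on $\Sigma$. Put $\gamma:=1-1/n$.

\subsection{Construction of the profiles}

\begin{lemma}\label{lem.prof}
Let $1\le j<N\le n$ and let $P$ be a $j$-convex polynomial on $\R^N$.
There is a smooth $j$-convex function $\Phi$ on $\R^N$ with $\Phi=P$ in
$B_2$ and $|D^i\Phi(y)|\le C(1+|y|)^{\gamma-i}$ for $i=0,1,2$.
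\end{lemma}

\begin{proof}
Let $\Phi_0:=(1+|y|^2)^{\gamma/2}-10^{\gamma/2}$. Up to a positive
factor, $D^2\Phi_0$ has eigenvalues $(1,\dots,1,\mu)$ with
$\mu>-1/n>-(N-j)/j$. So $\Phi_0$ is $j$-convex. For large $\Lambda$, we
have $\Lambda\Phi_0<P-1$ in $B_2$ and $\Lambda\Phi_0>P+1$ near $\p B_4$.
Choose a smooth convex function $\vartheta$ with $\vartheta(s)=|s|$ for
$|s|\ge1$. Take
$\Phi:=\frac12\big(P+\Lambda\Phi_0+\vartheta(P-\Lambda\Phi_0)\big)$ in
$B_4$, and $\Phi:=\Lambda\Phi_0$ outside $B_4$.
\end{proof}

We shall use the $(n-1)\times(n-1)$ matrix
\[
B:=\operatorname{diag}\Big(1,\dots,1,-\frac{n-k}{k-1}\Big).
\]
If a vector has $N$ entries equal to $1$ and one entry equal to $-\mu$,
its $j$-th elementary symmetric function is
$\binom N{j-1}\big(\frac{N-j+1}j-\mu\big)$. This shows that
\begin{equation}\label{B}
B\in\ol\Gamma_{k-1},\qquad\sigma_{k-1}(B)=0,\qquad\sigma_k(B)<0,\qquad
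D\sigma_{k-1}(B)>0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm.sharp}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm.sharp}(1)}]
Take coordinates at a point of $\Sigma$. The datum will look like a
multiple of $x'^TBx'$ on a sequence of scales. Each scale lowers the
normal slope of a solution, and the total loss is infinite.

Near $0$ we use the orthonormal frame made of $\tau_n:=Dt/|Dt|$ and the
vectors $\tau_1,\dots,\tau_{n-1}$ obtained by orthonormalizing
$e_i-h_ie_n$. Their horizontal parts satisfy
\begin{equation}\label{frame}
\tau_i'=e_i+O(|x'|^2)\quad(i<n),\qquad\tau_n'=O(|x'|).
\end{equation}

\emph{Step 1.}\quad
Let $L_j:=(3n)^j$ and $r_j:=e^{-L_j}$ for $j\ge1$. Put
$\ve_j:=\min\{\omega(r_j),1/L_j\}$ if this number is at least
$r_j^{1/4}$, and $\ve_j:=0$ otherwise. We have
$\int_{r_{j+1}}^{r_j}\omega(s)s^{-1}ds\le3n\,\omega(r_j)L_j$ and
$\sum r_j^{1/4}L_j<\infty$. As $\omega$ is not Dini, it follows that
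\begin{equation}\label{div}
\sum_j\ve_jL_j=\infty .
\end{equation}
Let $\Phi$ be the $(k-1)$-convex function on $\R^{n-1}$ that Lemma
\ref{lem.prof} associates with $P=\frac12y^TBy$. Define
\[
f_j(y):=\ve_jr_j\Phi(y/r_j),\qquad f:=\sum_jf_j,\qquad
m_j:=\sum_{i\le j}\frac{\ve_i}{r_i}\le\frac C{r_j}.
\]
The series converges in $C^1$, and locally in $C^2$ away from $0$. Since
$r_{j+1}^{1-\gamma}=r_j^3$, we have
\begin{equation}\label{fj}
\begin{aligned}
f(y)&=\tfrac12m_j\,y^TBy+O(r_j^3)&&\text{for }|y|\le r_j,\\
D^2f(y)&=m_jB+O(r_j)&&\text{for }|y|=r_j/2 .
\end{aligned}
\end{equation}
Our datum is $\varphi(x):=\chi(x)f(x')$, where $\chi$ is a smooth cutoff
with small support, equal to $1$ near $0$.

To see that $\varphi\in C^{1,\omega}$, estimate $Df(y)-Df(\tilde y)$
with $\ell:=|y-\tilde y|$. The terms with $r_j\le\ell$ contribute at
most $C\omega(\ell)$, because for them
\[
|Df_j(y)|\le C\omega(\ell)\min\{|y|/r_j,(r_j/|y|)^{1/n}\}.
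\]
The remaining terms contribute at most $C\ell m_j$, where $j$ is the
last index with $r_j>\ell$ and $\ve_j>0$. For this index
$\ve_j/r_j\ge r_j^{-3/4}$, so
$m_j\le C\ve_j/r_j\le C\omega(\ell)/\ell$.

Next we check that $\varphi$ is $(k-1)$-semiconvex. The partial sums of
$f$ are smooth and $(k-1)$-convex. Their gradients are bounded by $C$
and their Hessians by $C/|y|$. By \eqref{frame} and \eqref{gauss}, the
corresponding partial sums $\varphi_J$ of $\varphi$ satisfy
$\nabla^2\varphi_J+CI\in\ol\Gamma_{k-1}$ on $\Sigma$, uniformly in $J$.
They are therefore $(k-1)$-semiconvex with a common constant $K$. Strict
local maxima are stable under uniform convergence, so $\varphi$ is
$(k-1)$-semiconvex with constant $K+1$.

\medskip
\emph{Step 2.}\quad
Suppose that $u\in C^0(\ol\Omega)$ is $k$-convex in $\Omega$ and equals
$\varphi$ on $\Sigma$. We shall reach a contradiction. Let
$G:=B_R\setminus\ol D$ with $R$ large, and let $U_j$ be harmonic in $G$
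with boundary values $\chi(x)f_j(x')$. By Lemma \ref{lem.harm}(2),
\[
\|U_j\|_{C^{0,\gamma}}\le C\ve_jr_j^{1-\gamma},\qquad
\|U_j\|_{C^{1,1/2}}\le C\ve_jr_j^{-1/2}.
\]
Interpolation at the scale $r_j$ gives $|DU_j|\le C\ve_j\le C/L_j$. Let
$H$ be harmonic in $G$, zero on $\Sigma$ and a positive constant on
$\p B_R$. By Hopf's lemma we can normalize it by $\p_nH(0)=1$. Put
$U:=\sum U_j-\kappa H$, with $\kappa$ chosen so that $\p_nU(0)=0$.

From now on $j$ is large. Let $Z_j:=\{|x'|<r_j,\ 0<t<r_j\}$. Use the
$C^{1,1/2}$ bound for $H$ and for $U_i$ with $i<j$, and the gradient
bound for $i\ge j$. This gives $|\p_nU|+|\p_nH-1|\le C/L_j$ in $Z_j$,
and hence
\begin{equation}\label{UH}
|U-f(x')|+|H-t|\le Ct/L_j\quad\text{in }Z_j .
\end{equation}
Define
\[
q_j:=\sup_{Z_j}\frac{u-U}H .
\]
These numbers are finite, because $u-U$ is subharmonic and vanishes on
$\Sigma$. They are nonincreasing in $j$.

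We claim that $q_j\ge-2$. Otherwise \eqref{UH} gives $u\le f(x')-t$ in
$Z_j$ for all large $j$, with equality on $\Sigma$. Apply Lemma
\ref{lem.res} at a boundary point with $|x'|=r_j/2$. By \eqref{frame}
and \eqref{fj},
\[
m_jB-D^2h(0)+o(1)\in\ol\Gamma_{k-1}\quad(j\to\infty).
\]
Since $D^2h(0)=\II(0)\in\Gamma_{k-1}$, this forces
$m_jB\in\Gamma_{k-1}$, contrary to \eqref{B}. Thus $(q_j)$ is bounded.

\medskip
\emph{Step 3.}\quad
Fix a large $j$ with $\ve_j>0$, and write $r=r_j$ and $m=m_j$. Then
$mr\ge\ve_j\ge r^{1/4}$. By \eqref{fj} and \eqref{UH},
\[
u\le W_0:=\tfrac12m\,x'^TBx'+qt+Cr^3\quad\text{in }Z_j,
\qquad q:=q_j+C/L_j .
\]
We improve this bound near $0$. For $0<\theta\le1/2$ put
\[
s:=\frac tr+r^{1/2},\qquad\zeta:=1-\frac{|x'|^2}{r^2},\qquad
E:=\theta^2\log s-\theta\log\zeta,
\]
and let $\phi(x',t):=rtE$, $W:=W_0+m\phi$ and
$\mathcal O:=Z_j\cap\{E<0\}$. In $\mathcal O$ we have
\[
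r^{1/2}\le s<\zeta^{1/\theta}\le\zeta^2\le1 .
\]
So $\mathcal O$ stays away from the top and the side of $Z_j$. Thus
$\phi=0$ and $u\le W$ on $\p\mathcal O$.

We claim that $\sigma_k(D^2W)<0$ in $\mathcal O$ if $\theta$ is a small
constant and $r\le\theta^4$. The constants in this computation depend on
neither $\theta$ nor $j$. In $\mathcal O$,
\[
\phi_{x'x'}=O\Big(\frac{\theta s}{\zeta^2}\Big),\qquad
\phi_{x't}=\frac{2\theta x'}{r\zeta},\qquad
0\le\phi_{tt}\le\frac{2\theta^2}s,\qquad|\phi_t|\le rL_j .
\]
In $D^2W/m$ the bounded matrix $D^2t$ has the coefficient $q/m+\phi_t$.
This is $O(r^{3/4})$, and $r^{3/4}\le\theta s$. By \eqref{frame}, the
blocks of $D^2W/m$ in the frame $(\tau_i)$ are therefore
\[
S=B+O\Big(\frac{\theta s}{\zeta^2}\Big),\qquad
v=\frac{2\theta x'}{r\zeta}+O\Big(\frac r\zeta\Big),\qquad
z=O\Big(\frac{\theta^2}s\Big).
\]
In particular $S=B+O(\theta)$, and
$\sigma_{k-1}(S)=O(\theta s/\zeta^2)$. For small $\theta$, \eqref{block}
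and \eqref{B} give
\[
\sigma_k(D^2W/m)\le-c_0(1+|v|^2)+C\theta^3/\zeta^2
\]
with $c_0>0$. If $|x'|\ge r/2$, then $|v|\ge\theta/(2\zeta)$; otherwise
$\zeta\ge3/4$. In both cases $1+|v|^2\ge\theta^2/(4\zeta^2)$. This
proves the claim, and we now fix $\theta$.

Since $u$ is $k$-convex, $u-W$ has no local maximum in $\mathcal O$.
Hence $u\le W$ in $\mathcal O$.

\medskip
\emph{Step 4.}\quad
Let $\delta:=r^{3/2}/2$. In $\Omega\cap B_\delta$ we have
$s\le2r^{1/2}$ and $\zeta\ge1/2$, so $E\le-\theta^2L_j/3$ for large $j$.
Recall that $mr\ge\ve_j$, that $\ve_jL_j\le1$ and that $(q_j)$ is
bounded. Step 3, \eqref{fj} and \eqref{UH} then give
\[
u-U-q'H\le Cr^3\quad\text{in }\Omega\cap B_\delta,\qquad
q':=q_j-\frac{\theta^2}3\ve_jL_j+\frac C{L_j}.
\]
The left hand side is subharmonic and vanishes on $\Sigma$. Since
$\Sigma\in C^2$, the usual exterior sphere barrier bounds it by
$Cr^3d/\delta$ in $\Omega\cap B_{\delta/2}$. This set contains
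$Z_{j+1}$, where $d\le t\le2H$. Therefore
\[
q_{j+1}\le q_j-\frac{\theta^2}3\ve_jL_j+\frac C{L_j}.
\]
This inequality is trivial when $\ve_j=0$, so it holds for all large
$j$. By \eqref{div}, $q_j\to-\infty$, which contradicts Step 2.
\end{proof}

\begin{remark}\label{rmk.ex}
Except for \eqref{div}, Step 1 also applies to $\omega(s)=s^{1/4}$. It
gives a $(k-1)$-semiconvex datum of class $C^{1,1/4}$, which is
attainable by Theorem \ref{thm.main}. By \eqref{fj}, its Hessian is not
bounded below.
\end{remark}

\begin{proof}[\textbf{Proof of Theorem \ref{thm.sharp}(2)}]
Apply Lemma \ref{lem.prof} with $N=n$, $j=k$ and $P=x_n$, and rotate the
result. For each $\xi\in\Sigma$ we get a $k$-convex function $\Phi_\xi$
equal to $\nu(\xi)\cdot x$ in $B_2$. Let
\[
w_{\xi,J}(x):=\sum_{j=1}^J\omega(2^{-j})\,2^{-j}\,
\Phi_\xi\big(2^j(x-\xi)\big).
\]
These functions are smooth and $k$-convex in $\R^n$. Since $\gamma<1$,
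they are locally bounded, uniformly in $\xi$ and $J$. We claim that at
$x\in\Sigma$, with $s:=|x-\xi|>0$,
\begin{equation}\label{wJ}
|\nabla w_{\xi,J}|+s|\nabla^2w_{\xi,J}|\le C\omega(s).
\end{equation}
A term with $2^{-j}\ge s$ equals $\omega(2^{-j})\,\nu(\xi)\cdot(x-\xi)$
near $x$. It contributes at most
$Cs\,\omega(2^{-j})\le C2^{-j}\omega(s)$. A term with $2^{-j}<s$
contributes at most $C\omega(s)(2^js)^{\gamma-1}$. Summing proves
\eqref{wJ}.

It follows that $\|w_{\xi,J}\|_{C^{1,\omega}(\Sigma)}\le C$. Indeed, for
two points at distance $\ell$, use the gradient bound if they lie within
$C\ell$ of $\xi$, and the Hessian bound otherwise. On the other hand,
$w_{\xi,J}$ is affine near $\xi$, so \eqref{gauss} gives
\[
\Delta_\Sigma w_{\xi,J}(\xi)=-\tr\II(\xi)\sum_{j=1}^J\omega(2^{-j})
\to-\infty\quad(J\to\infty).
\]
Here we used that $\tr\II>0$ and that $\omega$ is not Dini.

Choose points $\xi_1,\xi_2,\ldots\in\Sigma$, each at a positive distance
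from the set of the others, and let
\[
w:=\sum_i2^{-i}w_{\xi_i,J_i},\qquad\varphi:=w|_\Sigma .
\]
For any choice of the $J_i$, the function $w$ is continuous and
$k$-convex, and $\varphi\in C^{1,\omega}$. By \eqref{wJ}, the terms
other than the $i$-th converge in $C^2(\Sigma)$ near $\xi_i$, with a
bound that does not depend on the sequence $(J_i)$. We can thus choose
the $J_i$ so that $\Delta_\Sigma\varphi(\xi_i)\le-i$ for all $i$. If
$\varphi$ were $(k-1)$-semiconvex, we would have
$\Delta_\Sigma\varphi+K\tr\II\ge0$ at each $\xi_i$, which is impossible.
But $\varphi$ is a $k$-trace, so Theorem \ref{thm.trace} gives the
asserted solvability.
\end{proof}

\end{document}
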